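\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\intuition}[1]{\par\noindent\textit{Intuition.} #1\par}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}
\title{Positive Dependence Regained: Optimal Conformal p-Values\\ for Benjamini--Hochberg under Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under covariate shift, the Benjamini--Hochberg (BH) procedure can exceed its target false discovery rate (FDR) when it is
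given weighted conformal p-values. Can other p-values restore its guarantee, and at what cost? We construct \emph{nested
conformal p-values}, which are exactly uniform and positively regression dependent (PRDS) at every sample size. With them,
plain BH controls the FDR in outlier detection and in selection. We then prove an efficiency bound for all exactly
uniform, consistent PRDS p-values: the variance of their calibration-conditional type I error is asymptotically at least
an explicit integral over the level sets of the weights. Nested p-values attain this bound, with its constant and at all
levels at once, when the weight is a step function of the score. They come arbitrarily close for uniform limits of such
weights. When the weight increases with the score, the bound is Greenwood's formula, and it holds even if PRDS is replaced
by BH's usual FDR bound. For every likelihood ratio we also find the minimax accuracy of PRDS p-values, up to universal
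constants. It is of order $n^{-1/2}$ if and only if the ratio is bounded. Conservative p-values can avoid this loss of
rate: an explicit random offset gives BH finite-sample control with accuracy $n^{-1/2}$ whenever the weights have finite
variance.
\end{abstract}

\section{Introduction}

Conformal p-values are convenient because they can be handed to standard multiple testing procedures. With exchangeable
data they are positively regression dependent on the nulls (PRDS), and so the Benjamini--Hochberg (BH) procedure controls
the false discovery rate (FDR) \citep{bh,by,bates,jc23}. Often, though, the calibration data come from a law $P$ and the
test units from a law $Q$, with a known likelihood ratio $w$ that depends on the covariates. Weighted conformal p-values
\citep{tibs,jc} then remain valid one at a time. But \citet{jc} showed that they need not be PRDS, and \citet{lim} showed
that BH on them can exceed its level.

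Both findings concern one construction. They leave open whether the fault lies in that construction or in covariate
shift itself. One repair is available when $w\le B$: use rejection sampling to turn the $n$ calibration points into about
$n/B$ draws from $Q$. This can discard nearly all the data. Is that waste necessary? What are the best p-values under
covariate shift that keep the classical guarantees?

\paragraph{Contributions.} Let $F_n(t)$ be the probability that a null p-value is at most $t$, given the calibration data.
Let $\omega(s)$ be the mean weight of null test units whose score is at quantile $s$.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=2pt]
\item \emph{p-values on which plain BH is valid} (Theorem~\ref{thm:control}). Nested conformal p-values are exactly uniform
and PRDS for every $n$. They include ordinary conformal p-values and rejection sampling as special cases.
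\item \emph{A sharp efficiency bound for positive dependence} (Theorem~\ref{thm:eff}). Every exact, consistent PRDS rule has
$\liminf n\Var F_n(t)\ge\sigma^2_\omega(t)$, with $\sigma^2_\omega$ given by \eqref{eq:sigma}. Nested p-values attain the
bound, or approach it, when the weight is a step function of the score or a uniform limit of such functions.
\item \emph{For increasing weights, BH itself imposes the bound} (Theorem~\ref{thm:bh}). An exact, consistent rule that
preserves BH's usual FDR bound must have $\liminf n\Var F_n(t)\ge t^2\int_t^1\omega(s)s^{-2}\,ds$. If $\omega$ is
nondecreasing and not constant, this exceeds the weighted conformal variance at every $t$.
\item \emph{The minimax rate for every likelihood ratio} (Theorem~\ref{thm:rate}). With $m\ge n$ test units, the best
accuracy of PRDS p-values is governed by $\inf_B\{\sqrt{B/n}+Q(w>B)\}$. This is slower than $n^{-1/2}$ for every
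unbounded $w$. Without PRDS, conservative p-values give FDR control at the rate $n^{-1/2}$ whenever $\E_Pw^2<\infty$
(Theorem~\ref{thm:offset}).
\end{enumerate}

\paragraph{How large is the price?} Suppose the score is uniform under $P$ and the weight is twice the score. At level
$t=0.001$, rejection sampling has $46$ times the limiting variance of weighted conformal p-values. The optimal PRDS
p-values have $2.8$ times that variance (Table~\ref{tab:var}). If the weight decreases with the score, the optimal factor
is at most $(1-t)^{-2}$. With unbounded weights the rate itself changes: finite variance of $w$ guarantees PRDS p-values
only an accuracy of about $n^{-1/3}$.

\paragraph{Mechanisms and techniques.} The mass of a narrow range of scores is hard to estimate if its points carry large
weights. A Cram\'er--Rao argument turns this into a lower bound on the local fluctuation of $F_n$. For weighted conformal
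p-values that fluctuation stays local. But PRDS makes the covariance function of $F_n$ concave in each argument, and a
concave function with a sharp kink must be large nearby. So local noise spreads to other levels. The construction spreads
it no further than it must. It first locates a test score among the heaviest regions, using few calibration points, and
then refines the location inside lighter regions, using more.

\paragraph{Outline.} Section~\ref{sec:setting} gives the setting and two reductions. Section~\ref{sec:nested} constructs the
p-values, Section~\ref{sec:eff} proves their optimality, and Section~\ref{sec:rate} treats unbounded weights.
Section~\ref{sec:practice} is about their use and Section~\ref{sec:open} lists open problems. The proofs are in the
appendices.

\subsection{Related work}
\paragraph{FDR control under covariate shift.} \citet{jc} obtain finite-sample control by changing the procedure: their
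weighted conformalized selection calibrates a threshold for each unit and then prunes. \citet{leeren} use e-values. Our
lower bounds concern p-values and do not restrict these procedures. \citet{lim} bounds BH's excess in terms of $n$, $m$ and
the weight ratio, and derives a lowered level from the bound. \citet{lizhang} find BH's worst case over conditionally
i.i.d.\ uniform null p-values. Lemma~\ref{lem:two} adapts Lim's device of non-null units tied at a BH threshold, and its
conclusion is of the same form as Li and Zhang's covariance criterion for two tests.

\paragraph{Rejection sampling and efficiency.} \citet{park} and \citet{batch} use rejection sampling to reduce covariate
shift to exchangeability. \citet{gazin} and \citet{pour} derive limit laws for weighted conformal calibration. We know of
no earlier efficiency bound or minimax rate under a positive dependence constraint.

\paragraph{Borrowed ideas.} Conditioning on the pooled scores is the usual route to PRDS for conformal p-values
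\citep[see][Ch.~10]{book}. For increasing weights our construction multiplies estimated conditional probabilities, as in
\citet{km}. Theorem~\ref{thm:offset} verifies the dependency control condition of \citet{br}. Its use of noise to mask one
observation comes from differential privacy \citep{dwork}.

\section{Setting and two reductions}\label{sec:setting}

\paragraph{Data.} The calibration points $Z_i=(X_i,Y_i)$, $i\le n$, are i.i.d.\ from $P$, and $dQ/dP=w(X)>0$. We normalise
$\E_Pw=1$, although our constructions need $w$ only up to scale. A fixed real score $V(Z)$ has no atoms under $P$, and small
scores are evidence against the null. Write $w_i=w(X_i)$, $V_i=V(Z_i)$ and $H(v)=Q(V\le v)$. The $m$ test units are
independent of each other and of the calibration data.

In \emph{outlier detection}, a fixed set of $m_0$ null units has law $Q$, the others are arbitrary, and
$\hat V_j=V(Z_{n+j})$. In \emph{selection}, every $Z_{n+j}$ has law $Q$ and unit $j$ is null if $Y_{n+j}\le c_{n+j}$. There
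$V(x,y)$ is nondecreasing in $y$ and $\hat V_j=V(X_{n+j},c_{n+j})$.

A vector $p$ is \emph{PRDS} if $\PP(p\in A\mid p_j=s)$ is nondecreasing in $s$ for every null $j$ and increasing set $A$.
If also the null p-values are uniform, BH at level $q\in(0,1)$ has $\FDR\le qm_0/m$ \citep{by}. Let $R_j$ be the number of
BH rejections after $p_j$ is set to $0$. We use the standard fact that $j$ is rejected iff $p_j\le qR_j/m$, in which case
there are $R_j$ rejections.

\paragraph{Rules.} A \emph{rule} gives a test point $Z$ the p-value $p=f_n(D,Z,U)$. Here $D$ consists of the calibration
data and any shared randomisation, and $U$ is the unit's own randomisation. For $Z\sim Q$ put
\[
F_n(t)=\PP(p\le t\mid D),\qquad p^\circ=H(V(Z)),\qquad \omega(s)=\E_Q[w\mid p^\circ=s].
\]
So $p^\circ$ is the ideal p-value, and we call $\omega$ the \emph{weight profile}. Let $p_1,p_2$ be the p-values of two
null units. We call the rule
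\begin{itemize}[leftmargin=*,itemsep=1pt]
\item \emph{exact} if $p$ is uniform whenever the calibration law $P'$ has a bounded density with respect to $P$ and the
test law is proportional to $wP'$;
\item \emph{consistent} if $p-p^\circ\to0$ in probability under $P$;
\item \emph{PRDS} if $(p_1,p_2)$ is PRDS under $P$;
\item \emph{BH-compatible} if, for all $q$ and $m$, BH has $\FDR\le2q/m$ under $P$ when applied to $p_1,p_2$ and any $m-2$
fixed non-null p-values.
\end{itemize}
Randomised weighted conformal p-values are exact and consistent. An exact PRDS rule is BH-compatible. For an exact rule
$\E F_n(t)=t$, so $\Var F_n(t)$ is the mean squared error of the type I error that a user of one calibration set incurs.

\begin{lemma}[Information inequality]\label{lem:info}
For an exact, consistent rule and a step function $\psi$ with $\int_0^1\psi=0$,
\[
\liminf_{n\to\infty}\ n\Var\Big(\int\psi\,dF_n\Big)\ \ge\ \int_0^1\psi(s)^2\,\omega(s)\,ds .
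\]
\end{lemma}
\intuition{Perturbing $P$ moves the test point, yet its p-value must stay uniform. The rule can compensate only by reacting
to the calibration data, and a reaction has variance.}

Taking $\psi=\one_{[0,t]}-t$ gives the unconstrained bound
\[
\sigma_0^2(t)=(1-t)^2\int_0^t\omega+t^2\int_t^1\omega ,
\]
which is the variance in the limit law for weighted conformal calibration \citep{gazin,pour}.

\begin{lemma}[What BH requires]\label{lem:two}
For an exact, BH-compatible rule, put $G(t)=F_n(t)/t$. Then for $0<s<t\le1$,
\[
\Var\,G(s)\ \ge\ \Var\,G(t)+\Var\big(G(s)-G(t)\big).
\]
\end{lemma}
\intuition{Non-null units can make BH stop at $t$ when the nulls are favoured there, and at $s$ otherwise. This raises the
FDR unless the relative error at $t$ persists down to $s$.}

\section{Nested conformal p-values: exact control}\label{sec:nested}

An \emph{envelope} is a positive step function $b$ on $\R$, with finitely many steps, such that $w(X)\le b(V(Z))$ almost
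surely. The constant $\sup w$ is an envelope if it is finite.

Arrange intervals of scores in a tree with root $\R$. For a node $I$ let $B_I=\max_Ib$. A single step is a leaf. The
children of any other node $I$ are the steps in $I$ on which $b=B_I$, together with the maximal intervals of $I$ that
remain when those steps are removed. Draw independent uniform variables $\xi_1,\dots,\xi_n$, once for the whole tree, and
put
\[
D_I=\{i\le n:\ V_i\in I,\ \xi_iB_I\le w_i\},\qquad n_I=|D_I| .
\]
So $D_I$ is a rejection sample from $Q(\cdot\mid V\in I)$, and lighter nodes keep more points. For $v\in I$ and
$u\in[0,1]$, define
\begin{equation}\label{eq:rec}
p_I(v,u)=\frac{\#\{i\in D_I:V_i<v\}+u}{n_I+1}\quad\text{at a leaf},\qquad
p_I(v,u)=\frac{k+(k'+1)\,p_{I'}(v,u)}{n_I+1}\quad\text{otherwise}.
\end{equation}
In the second formula $I'$ is the child containing $v$, and $k$ and $k'$ count the scores of $D_I$ to the left of $I'$ and
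inside $I'$. Write $p(v,u)$ for the value at the root. With independent uniform $U_j$, the \emph{nested conformal p-values}
are
\[
p_j=p(\hat V_j,U_j)\quad\text{in outlier detection},\qquad p_j=\sup_{v\le\hat V_j}p(v,U_j)\quad\text{in selection}.
\]
If the envelope inequality holds only on a fixed set $\mathcal X_0$ of covariates, we \emph{truncate}: calibration points
outside $\mathcal X_0$ are dropped, and test units outside it get $p_j=U_j$. Taking $\mathcal X_0=\{w\le B\}$ and
$b\equiv B$ covers every $w$.

\begin{theorem}[Finite-sample control]\label{thm:control}
The following hold for all $n$, $m$ and $q$, with or without truncation.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt]
\item In outlier detection, each null p-value is uniform and $(p_1,\dots,p_m)$ is PRDS. So BH has $\FDR\le qm_0/m$.
\item In selection, BH has $\FDR\le q$.
\end{enumerate}
\end{theorem}
\intuition{An ordinary conformal p-value breaks a tie with a uniform variable. Formula \eqref{eq:rec} treats all scores in
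one child as tied, and breaks the tie with a finer conformal p-value. Given the pooled scores, moving the test point to
the right leaves one more calibration point on the left. That can only raise the other p-values.}

\section{The efficiency bound: an integral over level sets}\label{sec:eff}

Fix $t\in(0,1)$. For $\lambda>0$ let $[l_\lambda,u_\lambda]\subseteq[0,1]$ be the largest interval containing $t$ on which
$\omega\le\lambda$ almost everywhere. It may be the single point $t$. Define
\begin{equation}\label{eq:sigma}
\sigma_\omega^2(t)=\int_0^\infty\big\{t(1-t)-g_t(l_\lambda,u_\lambda)\big\}\,d\lambda,\qquad
g_t(l,u)=\frac{(t-l)(u-t)}{u-l},\quad g_t(t,t)=0 .
\end{equation}

\begin{theorem}[Optimal positively dependent p-values]\label{thm:eff}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt]
\item For every $P$ and $w$, every exact, consistent PRDS rule satisfies
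\[
\liminf_{n\to\infty}\ n\Var F_n(t)\ \ge\ \sigma_\omega^2(t)\qquad\text{for all }t\in(0,1).
\]
\item Let $b$ be an envelope whose steps have positive probability, and let $\beta=b\circ H^{-1}$. Then $p(V(Z),U)$ is an
exact, consistent PRDS rule, and $n\Var F_n(t)\to\sigma^2_\beta(t)$ for all $t\in(0,1)$.
\item If $w=f(V)$ for a step function $f$, nested p-values attain the bound in (i) at every $t$. If $f$ is a uniform limit
of step functions, then for each $\epsilon>0$ one envelope attains it within $\epsilon\,t(1-t)$ at every $t$.
\end{enumerate}
\end{theorem}
\intuition{The integrand in \eqref{eq:sigma} is the variance at $t$ of a Brownian bridge that is observed where
$\omega>\lambda$ and interpolated linearly elsewhere. Each layer of weight forces one such bridge into the error, and the
nested construction adds nothing else.}

The formula has three simple consequences. First,
$\sup_t\sigma^2_\omega(t)/\{t(1-t)\}=\operatorname{ess\,sup}\omega$, as one sees by taking $t$ to be a density point of
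$\{\omega>\lambda\}$. So when $w=f(V)$, plain rejection sampling cannot be improved at its least favourable level, even by a
constant. Second, for nonincreasing $\omega$,
\[
\sigma_\omega^2(t)=(1-t)^2\int_0^t\frac{\omega(s)}{(1-s)^2}\,ds\ \le\ \frac{\sigma_0^2(t)}{(1-t)^2},
\]
so PRDS is almost free at small levels. Third, for nondecreasing $\omega$ we get Greenwood's formula for the variance of a
product-limit estimator, $\sigma^2_\omega(t)=t^2\int_t^1\omega(s)s^{-2}ds$. In this last case the bound does not depend on
PRDS at all.

\begin{theorem}[The price of using BH]\label{thm:bh}
For every $P$ and $w$, every exact, consistent, BH-compatible rule satisfies
\[
\liminf_{n\to\infty}\ n\Var F_n(t)\ \ge\ t^2\int_t^1\frac{\omega(s)}{s^2}\,ds\qquad\text{for all }t\in(0,1).
\]
If $\omega$ is nondecreasing and not almost everywhere constant, the right side exceeds $\sigma_0^2(t)$ at every $t$.
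\end{theorem}
\intuition{By Lemma~\ref{lem:two}, relative errors accumulate as the level falls. By Lemma~\ref{lem:info}, the scores at
quantile $s$ add at least $\omega(s)\,ds/(ns^2)$ to the relative variance.}

Increasing weights arise when the calibration data over-represent extreme scores. For such shifts, the failure of BH is not
special to weighted conformal p-values. Every exact, consistent rule with limiting variance $\sigma_0^2$ breaks BH's bound
$qm_0/m$ for some non-null p-values.

\section{Unbounded weights: a minimax rate}\label{sec:rate}

We now drop exactness and allow each p-value to depend on all the test units. Fix an atomless covariate law $P_X$ and a
weight $w$, both known, and let $V(x,y)=y$. A \emph{configuration} consists of a null set and two atomless conditional laws
of $Y$ given $X$. The first governs the calibration points and null units, and the second the non-null units. All test
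covariates have law $Q_X$. A \emph{method} is any randomised map from the data to $[0,1]^m$ that treats the test units
symmetrically. Its loss is the Ky Fan distance from the ideal p-values,
\[
L=\min\big\{x\ge0:\ \#\{j:|p_j-H(\hat V_j)|>x\}\le xm\big\}.
\]
That is, all but a fraction $L$ of the p-values are within $L$ of their targets. The \emph{risk} is the supremum of
$(\E L^2)^{1/2}$ over configurations. Let $\mathcal R_{n,m}$ be the infimum of the risk over methods that are PRDS in every
configuration, and let
\[
r_n=\inf_{B>0}\big\{\sqrt{B/n}+Q(w>B)\big\}.
\]

\begin{theorem}[The rate]\label{thm:rate}
There are universal constants $c,C>0$ such that, for all $w$, $n$ and $m$,
\[
c\,r_n-m^{-1/2}\ \le\ \mathcal R_{n,m}\ \le\ C\,(r_n+m^{-1}).
\]
The upper bound is attained by truncated rejection sampling, whose null p-values are exactly uniform. In particular, for
$m\ge n$, $\mathcal R_{n,m}=O(n^{-1/2})$ if $w$ is essentially bounded, and $\sqrt n\,\mathcal R_{n,m}\to\infty$ otherwise.
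\end{theorem}
\intuition{Place the units with weight above $B$ in the middle of the score range. A method that ignores them errs by their
mass. A method that resolves them has large local noise, which PRDS spreads into an error of order $\sqrt{B/n}$.}

If $Q(w>B)\asymp B^{-\alpha}$, then $r_n\asymp n^{-\alpha/(2\alpha+1)}$. The weights have finite variance for every
$\alpha>1$, and the rate approaches $n^{-1/3}$ as $\alpha\downarrow1$. Even the lognormal weights of a Gaussian mean shift
rule out the rate $n^{-1/2}$.

\paragraph{FDR control without PRDS.} Conservative p-values can avoid this loss. Let
\[
\hat H(v)=\frac{\sum_iw_i\one\{V_i\le v\}}{\sum_iw_i},\qquad n_{\rm eff}=\frac{(\sum_iw_i)^2}{\sum_iw_i^2}.
\]
Draw one variable $\zeta$, shared by all units, with $\PP(\zeta>x)=(4/x)^3$ for $x\ge4$. Set
\[
\tilde p_j=\min\big\{1,\ \hat H(\hat V_j)+\zeta/\sqrt{n_{\rm eff}}\big\}\quad\text{if }w(X_{n+j})\le\max_{i\le n}w_i,\qquad
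\tilde p_j=1\quad\text{otherwise}.
\]

\begin{theorem}[A random offset]\label{thm:offset}
For every $w$, $n$, $m$ and $q$, BH on $(\tilde p_j)$ has $\FDR\le qm_0/m$ in outlier detection and $\FDR\le q$ in
selection. The risk of $(\tilde p_j)$ is at most $C(\sqrt{\E_Pw^2/n}+m^{-1})$, with $C$ universal.
\end{theorem}
\intuition{Exchanging the test point with a calibration point moves all the other p-values by at most that point's share of
the weight. The randomness of the offset nearly hides this move, and the size of the offset pays for the rest.}

So with heavy-tailed weights, PRDS is polynomially more expensive than the FDR control that it is used to prove.

\section{What a practitioner can compute}\label{sec:practice}

\paragraph{Choosing the envelope.} Only $b$ has to be chosen, and it must be fixed before the calibration data are seen.
Theorem~\ref{thm:control} holds for any envelope, and $\sigma^2_\beta\le(\max b)\,t(1-t)$. So the limiting variance is never
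worse than that of rejection sampling with the same maximum.

The gain is largest when the score determines the weight. Take a binary outcome, a bounded prediction $\hat\mu$ and the
clipped score $V=My-\hat\mu(x)$ of \citet{jc23}, with $M$ large. Then $V$ determines $\hat\mu(X)$. Any weight that depends on
$X$ only through $\hat\mu(X)$ is a function of the score. This covers calibration sets sampled according to the model's
predictions, and design problems in which candidates are sampled that way \citep{fann}.

\begin{table}[h]\centering
\caption{Limiting relative variance $n\Var F_n(t)/t^2$ when $V$ is uniform under $P$ and $w=2V$, so that
$\omega(s)=2\sqrt s$. The entries evaluate the closed forms of Sections~\ref{sec:setting} and~\ref{sec:eff}.}\label{tab:var}
\begin{tabular}{@{}lcccc@{}}\toprule
 & BH-compatible & $t=0.1$ & $t=0.01$ & $t=0.001$\\\midrule
Unconstrained bound $\sigma_0^2$ (weighted conformal) & no & 4.7 & 14.4 & 43.4\\
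Bound $\sigma_\omega^2$ (nested, as the envelope is refined) & yes & 8.6 & 36.0 & 122.5\\
Rejection sampling & yes & 18 & 198 & 1998\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Limits.} Nested p-values depend on the variables $\xi_i$, so two runs can differ. The offset in
Theorem~\ref{thm:offset} has mean $6/\sqrt{n_{\rm eff}}$. It settles a question about rates, but is too large for small
calibration sets.

\section{Discussion and open problems}\label{sec:open}

Covariate shift is compatible with exactly uniform, positively dependent p-values. Their cost is given by \eqref{eq:sigma}
when the score determines the weight, and by $r_n$ in the worst case. Three questions are left.

\paragraph{Weights that vary given the score.} The lower bound uses the conditional mean of $w$, while the construction uses
an upper bound on $w$. We do not know whether an exact PRDS rule can attain $\sigma_\omega^2$ when these differ.

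\paragraph{Weaker dependence.} Theorems~\ref{thm:eff}(i) and~\ref{thm:rate} use PRDS as defined by \citet{by}. The variant
that conditions on $p_j\le s$ implies BH-compatibility, so Theorem~\ref{thm:bh} covers it. For profiles that are not
nondecreasing, the sharp bound under that variant is open.

\paragraph{Conservative p-values.} The sharp constants here are for exact rules. It would be useful to know the best
trade-off between bias and variance among all BH-compatible rules.

\appendix
\section{Proofs of the two reductions}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $\Psi=\int\psi\,dF_n$, and let $Z_0$ be the test point. Fix $M<\infty$ and put
\[
\gamma=(w\wedge M)\psi(p^\circ)-\E_P[(w\wedge M)\psi(p^\circ)],\qquad J=\E_Q[(w\wedge M)\psi(p^\circ)^2].
\]
For small $|\eta|$, exactness at $P'=(1+\eta\gamma)P$ gives
\[
\E\Big[\psi(p)\prod_{i=0}^n\big(1+\eta\gamma(Z_i)\big)\Big]=0 .
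\]
The constant term and the coefficient of $\eta$ must both vanish. Hence $\E\psi(p)=0$ and
\[
\E\Big[\Psi\sum_{i=1}^n\gamma(Z_i)\Big]=-\E\big[\psi(p)\,(w(X_0)\wedge M)\,\psi(p^\circ)\big]\ \longrightarrow\ -J .
\]
The limit uses consistency and the fact that $p^\circ$ almost surely avoids the jumps of $\psi$. Also
$\E_P\gamma^2\le\E_P[(w\wedge M)^2\psi(p^\circ)^2]\le J$. By Cauchy--Schwarz, $\liminf n\Var\Psi\ge J$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The case $t=1$ is trivial. Otherwise fix $q\in(t,1)$, take $m$ large, and put $k=\lceil ms/q\rceil$ and
$k'=\lceil mt/q\rceil$. Let the non-null p-values be $k$ zeros, $k'-k-2$ copies of $qk'/m$, and $m-k'$ ones. If $p_1$ and
$p_2$ are both at most $qk'/m$, BH makes $R=k'$ rejections. Otherwise $k\le R\le k+2$.

With $\tau=qR/m$, the bound $\FDR\le2q/m$ reads $\E[\one\{p_1\le\tau\}/\tau]\le1$. As $m\to\infty$, almost surely
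$\tau\to t$ on $\{p_1\le t,p_2\le t\}$ and $\tau\to s$ elsewhere. Bounded convergence gives
\[
\frac{\PP(p_1\le t,\ p_2\le t)}t+\frac{s-\PP(p_1\le s,\ p_2\le t)}s\le1 .
\]
Since $p_1,p_2$ are i.i.d.\ given $D$, this says $\E[G(t)^2]\le\E[G(s)G(t)]$. Both variables have mean $1$, so
$\Cov(G(s)-G(t),G(t))\ge0$, which is the claim.
\end{proof}

\section{Proof of finite-sample control}

\begin{lemma}[Monotone representation]\label{lem:mono}
Without truncation, let $Z_0\sim Q$ be a test point with score $V_0$, and let $p_0=p(V_0,U_0)$. There is a $\sigma$-field
$\G$ such that, given $\G$, the variable $p_0$ is uniform and every $p(v,u)$ is a nondecreasing function of $p_0$.
\end{lemma}

\begin{proof}
\step{Step 1 (entry nodes).} If $i\in D_I$ and $V_i$ lies in the child $I'$, then $i\in D_{I'}$, because $B_{I'}\le B_I$.
Call $i$ \emph{retained} if it belongs to some $D_I$, and let its \emph{entry node} $E_i$ be the largest such $I$. Let $I^+$
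be the parent of $I$, with $1/B_{I^+}=0$ at the root. Since $w\le B_I$ on $\{V\in I\}$,
\[
\PP(E_i=I,\ V_i\in dv)=\big(1/B_I-1/B_{I^+}\big)\,\one\{v\in I\}\,H(dv).
\]
So, given the retained set and the entry nodes, the retained scores are independent with laws $Q(V\in\cdot\mid V\in E_i)$.
The test point has the same form, with $E_0$ the root.

Let $\mathcal S$ be the unordered set consisting of $V_0$ and the retained scores. Let $\G$ be generated by the retained
set, the entry nodes and $\mathcal S$. The joint density of these scores with respect to a product of copies of $H$ is
proportional to $\prod_i\one\{v_i\in E_i\}$. So, given $\G$, the assignment of indices to scores is uniform among those that
put each index inside its entry node.

\step{Step 2 (pooled counts).} Say that an index, possibly $0$, is \emph{present} at $I$ if its score is in $I$ and its entry
node is $I$ or an ancestor of $I$. Let $N_I$ count the indices present at $I$. For a child $I'$, let $K_{I'}$ count those
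among them with score in $I'$. Both are $\G$-measurable, since
\[
N_I=|\mathcal S\cap I|-\#\{i:E_i\text{ is a strict descendant of }I\},\qquad K_{I'}=N_{I'}-\#\{i:E_i=I'\}.
\]
An admissible assignment can be built from the root down. At an inner node $I$, split the $N_I$ indices present into groups
of sizes $K_{I'}$. At a leaf, match the $N_I$ indices with the $N_I$ scores. The number of options at each stage does not
depend on earlier choices, so a uniform assignment makes every choice uniformly. Hence index $0$, on reaching $I$, moves to
$I'$ with probability $K_{I'}/N_I$. At a leaf it takes a uniformly chosen score.

\step{Step 3 (uniformity).} Let $L_{I'}$ be the sum of the counts $K$ over the siblings to the left of $I'$. If $V_0\in I'$,
then \eqref{eq:rec} reads
\[
p_I(V_0,U_0)=\frac{L_{I'}+K_{I'}\,p_{I'}(V_0,U_0)}{N_I}.
\]
At a leaf, $p_I(V_0,U_0)=(r-1+U_0)/N_I$, where $r$ is the rank of $V_0$ in $\mathcal S\cap I$. By Step~2 and induction from
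the leaves, $p_I(V_0,U_0)$ is uniform given $\G$ and $V_0\in I$. Moreover, the possible values of $V_0$ correspond to
consecutive subintervals of $[0,1]$, in increasing order. So, given $\G$, $p_0$ is uniform and $V_0$ is almost surely a
nondecreasing function of $p_0$.

\step{Step 4 (monotonicity).} Fix $(v,u)$ and a node $I\ni v$. Given $\G$, the value $p_I(v,u)$ depends only on $e=V_0$. For
$e\notin I$ it equals a constant $y_I\in[0,1]$, obtained from \eqref{eq:rec} with the pooled counts. For possible values
$e\in I$, call it $x_I(e)$. We show by induction that $x_I$ is nondecreasing and that
\begin{equation}\label{eq:ind}
(N_I+1)y_I-1\ \le\ N_Ix_I(e)\ \le\ (N_I+1)y_I .
\end{equation}
At a leaf, $N_Ix_I(e)=(N_I+1)y_I-\one\{e<v\}$, so both claims hold.

At an inner node, let $I'\ni v$ be the child. Write $K=K_{I'}$, $y=y_{I'}$ and $M=(N_I+1)y_I=L_{I'}+(K+1)y$. By
\eqref{eq:rec},
\[
N_Ix_I(e)=\begin{cases}M-1,&e\text{ left of }I',\\ M-y+K\,(x_{I'}(e)-y),&e\in I',\\ M,&e\text{ right of }I'.\end{cases}
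\]
The induction hypothesis says that $N_{I'}(x_{I'}(e)-y)\in[y-1,y]$. This interval contains $0$, and $K\le N_{I'}$, so
$K(x_{I'}(e)-y)\in[y-1,y]$ too. The middle expression therefore lies in $[M-1,M]$, and it is nondecreasing in $e$. This
proves both claims. Applying them at the root, together with Step~3, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Fix a unit $j$ with $Z_{n+j}\sim Q$. Let $p_j^*=p(V(Z_{n+j}),U_j)$, or $p_j^*=U_j$ if $j$ is truncated. Add the data and
randomisation of the other test units to the $\G$ of Lemma~\ref{lem:mono}. Given this $\sigma$-field, $p_j^*$ is uniform and
every other p-value is a nondecreasing function of $p_j^*$. In selection this uses that a supremum of nondecreasing
functions is nondecreasing.

The same holds with truncation, after also conditioning on whether $X_{n+j}\in\mathcal X_0$. If it is, apply the lemma with
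$w\one_{\mathcal X_0}$ in place of $w$. If it is not, $p_j^*=U_j$ is independent of the other p-values.

(i) Here $p_j=p_j^*$ for null $j$. For an increasing set $A$, the indicator of $\{p\in A\}$ is conditionally a nondecreasing
function of $p_j$, and $p_j$ is independent of the conditioning. Averaging gives PRDS.

(ii) If $j$ is null then $p_j\ge p_j^*$, so $\FDR\le\sum_j\E[\one\{p_j^*\le qR_j/m\}/R_j]$. Conditionally,
$R_j=R(p_j^*)$ for a nonincreasing function $R$. The set $\{s:s\le qR(s)/m\}$ is an interval starting at $0$. For any $s'$
in it, $\int_0^{s'}ds/R(s)\le s'/R(s')\le q/m$. So each term is at most $q/m$.
\end{proof}

\section{Proofs for the efficiency bound}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(i)]
\step{Step 1 (a concave limit).} Put
\[
c_n(x,y)=n\Cov(F_n(x),F_n(y))=n\{\PP(p_1\le x,\ p_2\le y)-xy\}.
\]
By PRDS, $\PP(p_2\le y\mid p_1=x)$ is nonincreasing in $x$. So $c_n$ is symmetric, concave in each argument, zero on the
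boundary of $[0,1]^2$, and hence nonnegative.

We may assume that $\liminf c_n(t,t)<\infty$, and pass to a subsequence attaining it. A nonnegative concave function $f$ on
$[0,1]$ has $\sup f\le f(t)/\min(t,1-t)$. Applying this in each argument shows that the $c_n$ are uniformly bounded. By
concavity they are then equi-Lipschitz on compact subsets of $(0,1)^2$. A further subsequence converges pointwise to a
symmetric, separately concave function $c$, which is continuous on $(0,1)^2$ and zero on the boundary. It remains to show
that $c(t,t)\ge\sigma^2_\omega(t)$.

\step{Step 2 (a kink on the diagonal).} Call $x\in(0,1)$ \emph{regular} if
$\liminf_{h\downarrow0}h^{-1}\int_x^{x+h}\omega\ge\omega(x)$. Almost every $x$ is regular, by Lebesgue's differentiation
theorem applied to $\omega\wedge M$. Let $x$ be regular, $0\le l<x<x'<u\le1$ and $h=x'-x$. Lemma~\ref{lem:info} with
$\psi=\one_{(x,x']}-h$, followed by concavity, gives
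\begin{align*}
(1-h)^2\int_x^{x'}\omega&\le\{c(x,x)-c(x',x)\}+\{c(x',x')-c(x,x')\}\\
&\le h\,\frac{c(x,x)-c(u,x)}{u-x}+h\,\frac{c(x',x')-c(l,x')}{x'-l}.
\end{align*}
Divide by $h$ and let $h\downarrow0$. Extend $c$ bilinearly to finitely supported signed measures. The result is
\begin{equation}\label{eq:kink}
c(\rho,\delta_x)\ \ge\ \omega(x)\,\frac{(x-l)(u-x)}{u-l},\qquad\text{where }
\rho=\delta_x-\frac{(u-x)\delta_l+(x-l)\delta_u}{u-l}.
\end{equation}
By concavity, also $c(\rho,\delta_y)\ge0$ for every $y$.

\step{Step 3 (one cut).} For $l<t<u$ let $\nu_{l,u}$ be the law on $\{l,u\}$ with mean $t$, and put
$\Phi(l,u)=c(\nu_{l,u},\nu_{l,u})$. Then $\Phi(0,1)=0$, and $\Phi(l,u)\le c(t,t)$ by Jensen's inequality in each argument.

Let $x\in(t,u)$ be regular and put $\kappa=(t-l)/(x-l)$. Then $\nu_{l,x}-\nu_{l,u}=\kappa\rho$, and $\nu_{l,x}$ has mass
$\kappa$ at $x$. Therefore
\[
\Phi(l,x)-\Phi(l,u)=\kappa\,c(\rho,\ \nu_{l,x}+\nu_{l,u})\ \ge\ \kappa^2c(\rho,\delta_x).
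\]
Direct calculation gives $g_t(l,u)-g_t(l,x)=\kappa^2(x-l)(u-x)/(u-l)$. With \eqref{eq:kink},
\[
\Phi(l,x)-\Phi(l,u)\ \ge\ \omega(x)\,\{g_t(l,u)-g_t(l,x)\}.
\]
The mirror-image inequality holds for a regular $x\in(l,t)$. So moving either endpoint inward to a regular point $x$ raises
$\Phi$ by at least $\omega(x)$ times the decrease in $g_t$.

\step{Step 4 (cutting level by level).} Fix $\lambda_1>\dots>\lambda_K>\lambda_{K+1}=0$ and $\epsilon>0$. Start from the
interval $(0,1)$. At stage $k$, if the right endpoint exceeds $u_{\lambda_k}+\epsilon$, move it to a regular
$x\in(u_{\lambda_k},u_{\lambda_k}+\epsilon)$ with $\omega(x)>\lambda_k$. Such a point exists because $u_{\lambda_k}$ is
maximal. Treat the left endpoint in the same way.

Let $d_k$ be the total decrease in $g_t$ after stage $k$, with $d_0=0$. By Step~3,
\[
c(t,t)\ \ge\ \sum_{k=1}^K\lambda_k(d_k-d_{k-1})=\sum_{k=1}^K(\lambda_k-\lambda_{k+1})\,d_k .
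\]
The function $g_t$ is continuous and increases with the interval, so
$d_k\ge t(1-t)-g_t(l_{\lambda_k}-\epsilon,u_{\lambda_k}+\epsilon)$. Letting $\epsilon\to0$ bounds $c(t,t)$ below by a lower
Riemann sum for \eqref{eq:sigma}. The integrand there is nonincreasing, so the supremum of these sums is
$\sigma^2_\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(ii) and (iii)]
An envelope for $P$ is an envelope for every $P'\ll P$. So exactness and PRDS follow from Theorem~\ref{thm:control}.

\step{Step 1 (linearisation).} Let $\mu_I=Q(V\in I)$ and $H_I(v)=Q(V<v\mid V\in I)$. Then
$n_I\sim\mathrm{Bin}(n,\mu_I/B_I)$, and given $n_I$ the scores in $D_I$ are i.i.d.\ from $H_I$. At an inner node put
$h_{I,v}(x)=H_J(v)$, where $J$ is the child containing $x$. At a leaf put $h_{I,v}(x)=\one\{x<v\}$. Subtracting $H_I(v)$ from
\eqref{eq:rec} gives, for $v$ in the child $I'$,
\[
p_I-H_I=\frac{k'+1}{n_I+1}\,(p_{I'}-H_{I'})+e_I,\qquad
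e_I=\frac{\sum_{i\in D_I}\{h_{I,v}(V_i)-H_I(v)\}+\theta_I}{n_I+1},
\]
with $|\theta_I|\le1$. At a leaf, $p_I-H_I=e_I$ with $e_I$ of the same form.

Each $h_{I,v}$ is monotone with values in $[0,1]$. So $|e_I|$ is at most $1/(n_I+1)$ plus the Kolmogorov distance between
the sample $D_I$ and $H_I$. The DKW inequality \citep{massart} says that this distance exceeds $x$ with probability at most
$2e^{-2n_Ix^2}$, given $n_I$. Writing $\Delta(v,u)=p(v,u)-H(v)$, and using that the tree is finite, we get
\begin{equation}\label{eq:four}
\E\sup_{v,u}|\Delta(v,u)|^4=O(n^{-2}).
\end{equation}
This proves consistency. Also $(k'+1)/(n_I+1)\to\mu_{I'}/\mu_I$ and $n_I/n\to\mu_I/B_I$ in probability. Iterating the
recursion therefore gives, uniformly in $(v,u)$,
\begin{equation}\label{eq:lin}
\sqrt n\,\Delta(v,u)=\frac1{\sqrt n}\sum_{i=1}^n\sum_IB_I\one\{i\in D_I\}\{h_{I,v}(V_i)-H_I(v)\}+o_P(1).
\end{equation}
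Nodes not containing $v$ contribute zero.

\step{Step 2 (inversion).} The right side of \eqref{eq:lin} is a finite combination of empirical distribution processes,
with coefficients continuous in $H(v)$. By Donsker's theorem \citep[Ch.~19]{vdv}, it converges uniformly in law to
$\mathbb G(H(v))$, for a centred Gaussian process $\mathbb G$ with continuous paths.

Now $t-F_n(t)$ lies between the infimum and the supremum of $\Delta(v,u)$ over $|H(v)-t|\le\sup|\Delta|$. Hence
$\sqrt n(F_n(t)-t)$ converges in law to $-\mathbb G(t)$. By \eqref{eq:four} its square is uniformly integrable, so
$n\Var F_n(t)\to\Var\,\mathbb G(t)$.

\step{Step 3 (the variance).} Take $v$ with $H(v)=t$. Let $I_0\supset\dots\supset I_d$ be the nodes containing $v$. Let $g_k$
be $g_t$ evaluated at the endpoints of $H(I_k)$, and set $g_{d+1}=0$.

On $\{i\in D_I\}$ the score has sub-probability law $\one_I\,dH/B_I$. For $k<k'$, the function $h_{I_k,v}$ is constant on
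$I_{k'}$, while $h_{I_{k'},v}-H_{I_{k'}}(v)$ has mean zero there. So the terms of \eqref{eq:lin} for different nodes are
uncorrelated. Since $\mu_{I_k}H_{I_k}(v)\{1-H_{I_k}(v)\}=g_k$, splitting the variance of $\one\{V<v\}$ into its parts between
and within children shows that node $I_k$ contributes $B_{I_k}(g_k-g_{k+1})$. Thus
\[
\Var\,\mathbb G(t)=\sum_{k=0}^dB_{I_k}(g_k-g_{k+1})=\int_0^\infty\big(g_0-g_{k(\lambda)}\big)\,d\lambda ,
\]
where $k(\lambda)$ is the first $k$ with $B_{I_k}\le\lambda$, or $d+1$ if there is none. By the construction of the tree,
$I_{k(\lambda)}$ is the largest interval around $v$ on which $b\le\lambda$, when such an interval exists. So the integral is
$\sigma^2_\beta(t)$. This proves (ii).

\step{Step 4.} For (iii), take $b=f$ in the first case and a step function with $f\le b\le f+\epsilon$ in the second. Merge
any step of probability zero into a neighbour. By \eqref{eq:sigma}, $\sigma^2_\omega$ is monotone in $\omega$ and
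$\sigma^2_{\omega+\epsilon}(t)=\sigma^2_\omega(t)+\epsilon\,t(1-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bh}]
Take $t=t_0<\dots<t_K=1$. Since $G(1)=1$, Lemma~\ref{lem:two} gives
\[
\Var\,G(t)\ \ge\ \sum_{k=1}^K\Var\big(G(t_{k-1})-G(t_k)\big).
\]
Apply Lemma~\ref{lem:info} to $\psi=\one_{[0,t_{k-1}]}/t_{k-1}-\one_{[0,t_k]}/t_k$, whose square equals $t_k^{-2}$ on
$(t_{k-1},t_k]$. This gives $\liminf n\Var\,G(t)\ge\sum_kt_k^{-2}\int_{t_{k-1}}^{t_k}\omega$. Refine the partition.

For the last claim, the bound minus $\sigma_0^2(t)$ equals
\[
t^2\int_t^1\omega(s)(s^{-2}-1)\,ds-(1-t)^2\int_0^t\omega(s)\,ds .
\]
Both integrals weight $\omega$ by a measure of total mass $t(1-t)^2$. So the difference is positive when $\omega$ is
nondecreasing and not constant.
\end{proof}

\section{Proofs for unbounded weights}

In this appendix $C$ denotes a universal constant that may change from line to line.

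\begin{lemma}[Local covariance forces global covariance]\label{lem:lg}
Let $(p_1,p_2)$ be exchangeable and PRDS in $[0,1]^2$, with $\PP(p_1\le\frac18)\ge\frac1{16}$ and
$\PP(p_1>\frac78)\ge\frac1{16}$. Let $\psi=\psi_1-\psi_2\ge0$, where $\psi_1,\psi_2$ are continuous distribution functions of
laws on $[\frac14,\frac34]$. Then
\[
\Cov(\psi(p_1),\psi(p_2))\ \le\ 2^{15}\,\E\psi(p_1)\,\Cov(p_1,p_2).
\]
\end{lemma}

\begin{proof}
Let $h$ be nondecreasing with $\E h(p_1)=0$, and put $\Gamma(y)=\E[h(p_1)\one\{p_1>y\}]$. Then $\Gamma\ge0$ and
$\int_0^1\Gamma=\Cov(h(p_1),p_1)$. Fix $s\in[\frac14,\frac34]$.

For $y\in[\frac34,\frac78]$, the mean of $h(p_1)$ given $p_1>y$ is at least $h(s)$ and at least $\Gamma(s)$. So
$16\,\Gamma(y)\ge\max\{h(s),\Gamma(s)\}$. For $y\in[\frac18,\frac14]$, the identity
$\Gamma(y)=-\E[h(p_1)\one\{p_1\le y\}]$ gives $16\,\Gamma(y)\ge-h(s)$. Integrating over $y$,
\[
\max\{|h(s)|,\ \Gamma(s)\}\ \le\ 128\,\Cov(h(p_1),p_1).
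\]
Take $h(s)=\E[\psi_k(p_2)\mid p_1=s]-\E\psi_k(p_2)$. Since $\psi$ vanishes outside $[\frac14,\frac34]$,
\[
|\Cov(\psi(p_1),\psi_k(p_2))|\le128\,\E\psi(p_1)\,\Cov(p_1,\psi_k(p_2)).
\]
Next take $h(s)=\E[p_2\mid p_1=s]-\E p_2$. Then $\Cov(\psi_k(p_1),p_2)=\int\Gamma\,d\psi_k\le128\,\Cov(p_1,p_2)$. Combine the
two bounds, using exchangeability, and sum over $k=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Upper bound.} Use $b\equiv B$ and $\mathcal X_0=\{w\le B\}$, and put $\pi=Q(w>B)$. The method is PRDS by
Theorem~\ref{thm:control}. As $L\le1$, we may assume $\pi\le\frac12$. The number $N$ of retained points is
$\mathrm{Bin}(n,(1-\pi)/B)$, so $\E[1/(N+1)]\le2B/n$.

The law $Q(\cdot\mid\mathcal X_0)$ is within $\pi$ of $Q$ in total variation. So by the DKW inequality, the largest error
among units in $\mathcal X_0$ has $L^2$ norm at most $C\sqrt{B/n}+\pi$. The fraction of other units is
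$\mathrm{Bin}(m,\pi)/m$, whose $L^2$ norm is at most $2\pi+1/m$. The loss is at most the sum of these two quantities.
Optimise over $B$.

\smallskip\noindent\emph{Lower bound.} Let $B_*=\inf\{B:\sqrt{B/n}\ge Q(w>B)\}$ and $\epsilon_*=\sqrt{B_*/n}$. Then
$Q(w>B_*)\le\epsilon_*\le Q(w\ge B_*)$, so $r_n\le2\epsilon_*$. Put $\epsilon=\epsilon_*/10\le1/10$. Choose a covariate set
$A\subseteq\{w\ge B_*\}$ with $Q(A)=\epsilon$. Then
\[
nP(A)\le n\epsilon/B_*=\epsilon/\epsilon_*^2 .
\]
Take a PRDS method, and let $\delta$ be its risk plus $m^{-1/2}$. We show that $\delta\ge c\,\epsilon_*$. We may assume
$\delta\le c_0\epsilon$, for a small universal $c_0$.

\step{Step 1 (the configurations).} For $\theta\in[\frac14,\frac34]$ define the following conditional law. If $X\notin A$,
then $Y$ is uniform on $[0,1]\cup[2,3]$. If $X\in A$, then $Y$ is uniform on $[1,2]$ with probability $\theta$, and on
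$[3,4]$ otherwise. Call the last two kinds of point \emph{middle} and \emph{top}.

Calibration points and null units use $\theta$, and non-null units use $1-\theta$. Draw the null indicators
$\chi=(\chi_1,\dots,\chi_m)$ as independent fair coins. The law of the test data then does not depend on $\theta$. Given the
data, unit $j$ is null with probability $\theta$ if it is middle, $1-\theta$ if it is top, and $\frac12$ otherwise.

Let $a=(1-\epsilon)/2$. The ideal p-value $p_j^\circ=H(\hat V_j)$ lies in $[a,a+\epsilon]$ for a middle unit and in
$[1-\epsilon,1]$ for a top unit. Let $\psi$ equal $1$ on $[a,a+\epsilon]$, vanish outside $[a-\epsilon,a+2\epsilon]$, and be
linear in between. It has the form required by Lemma~\ref{lem:lg}, and $\int\psi=2\epsilon$. Put
\[
T=\frac1m\sum_j\chi_j\psi(p_j),\qquad \mathcal E=\frac1m\sum_j\chi_j|\psi(p_j)-\psi(p_j^\circ)| .
\]

\step{Step 2 (approximation).} Units with error above $L$ contribute at most $L$ to $\mathcal E$. Any other null unit has
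$|\psi(p_j)-\psi(p_j^\circ)|\le\min(1,L/\epsilon)$, and contributes only if $p_j^\circ$ lies in an interval of length
$3\epsilon+2L$. The null $p_j^\circ$ are i.i.d.\ uniform given $\chi$. Let $\Delta$ be their Kolmogorov distance from the
uniform law, multiplied by $m_0/m$. Then $\mathcal E\le6L+2\Delta$, and DKW gives $\E[\Delta\mid\chi]\le m^{-1/2}$. So
\[
\E[\mathcal E\mid\chi]\le6\delta\qquad\text{and}\qquad|\E_\theta T-\epsilon|\le6\delta .
\]

\step{Step 3 (the variance is large).} By the mean value theorem, some $\theta\in(\frac14,\frac34)$ has
$|\partial_\theta\E_\theta T|\le24\delta$. Fix it. Let $S$ be the derivative in $\theta$ of the calibration log-likelihood. It
is independent of $\chi$, has mean zero, and satisfies
\[
\E S^2=\frac{nP(A)}{\theta(1-\theta)}\le\frac{16\,\epsilon}{3\,\epsilon_*^2}.
\]
In $\E_\theta T$, replace each $\chi_j$ by its conditional probability from Step~1, and differentiate. This gives
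\[
\partial_\theta\E_\theta T=\E[TS]+\E\Big[\frac1m\sum_j\chi_j\psi(p_j)
\Big(\frac{\one\{j\text{ middle}\}}\theta-\frac{\one\{j\text{ top}\}}{1-\theta}\Big)\Big].
\]
With $p_j^\circ$ in place of $p_j$, the last term equals $\epsilon/2$. The replacement changes it by at most
$4\,\E\mathcal E\le24\delta$. So $\E[TS]\le48\delta-\epsilon/2\le-\epsilon/4$. Since
$\E[TS]=\E[(T-\E[T\mid\chi])S]$, Cauchy--Schwarz gives
\begin{equation}\label{eq:low}
\E\,\Var(T\mid\chi)\ \ge\ \epsilon\,\epsilon_*^2/100 .
\end{equation}

\step{Step 4 (the variance is small).} Condition on a value of $\chi$ with $m_0\ge m/4$. The null p-values are exchangeable
and PRDS; call two of them $p_1,p_2$. Step~2 gives $\E\psi(p_1)\le2\epsilon+24\delta\le3\epsilon$.

The average of $|p_j-p_j^\circ|$ over the nulls is at most $8L$. So $\E|p_1-p_1^\circ|\le8\delta$, and the two tail conditions
of Lemma~\ref{lem:lg} hold by Markov's inequality. Also, $\Cov(p_1,p_2)$ is at most the variance of the average null
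p-value, which is at most $2/(12m_0)+128\,\E[L^2\mid\chi]\le C\delta^2$. By Lemma~\ref{lem:lg},
\[
\Var(T\mid\chi)\le\frac{\E\psi(p_1)}m+C\epsilon\delta^2\le C\epsilon\delta^2 .
\]
The event $m_0<m/4$ has probability at most $e^{-m/8}\le Cm^{-2}\le C\epsilon\delta^2$, and $0\le T\le1$. So
$\E\,\Var(T\mid\chi)\le C\epsilon\delta^2$. With \eqref{eq:low}, this gives $\delta\ge c\,\epsilon_*$.

Finally, $\sqrt n\,r_n=\inf_B\{\sqrt B+\sqrt n\,Q(w>B)\}$. This stays bounded if $w$ is essentially bounded, and tends to
infinity otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
Fix a unit $j$ with $Z_{n+j}\sim Q$, and let $p^*$ be $\tilde p_j$ computed at its true score. If $j$ is null then
$p^*\le\tilde p_j$. So for the FDR bounds it suffices to show that
\begin{equation}\label{eq:dc}
\E\big[\one\{p^*\le\tau\}/\tau\big]\le1
\end{equation}
whenever $\tau\in(0,1)$ is a nonincreasing function of the other p-values, and then to take $\tau=qR_j/m$.

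\step{Step 1 (conditioning).} Condition on the other test units and on the multiset of the $n$ calibration points and
$Z_{n+j}$. The test point is then element $e$ with probability $\pi_e$, its share of the total weight
\citep[\S3]{tibs}. Put
\[
s^2=\sum_e\pi_e^2,\qquad \bar H(v)=\sum_e\pi_e\one\{V_e\le v\}.
\]
An element heavier than all the others has $p^*=1$ and contributes nothing. For any other $e$, the largest calibration
weight is the largest pooled weight, and $\eta:=\pi_e/s\le1/\sqrt2$. When such an $e$ is the test point,
\[
\hat H(v)+\frac\zeta{\sqrt{n_{\rm eff}}}=\frac{\bar H(v)-\pi_e\one\{V_e\le v\}+\zeta s\sqrt{1-\eta^2}}{1-\pi_e}.
\]
Note that $\min\{1,x/(1-\pi_e)\}\le x+\pi_e$ for $x\ge0$, and that $\pi_e\le\zeta s\eta/4$. So, after capping at $1$, the
display lies between $\min\{1,\bar H(v)+a_-\zeta s\}$ and $\min\{1,\bar H(v)+a_+\zeta s\}$, where
\[
a_-=\sqrt{1-\eta^2}-\eta/4>0,\qquad a_+=1+\eta/4 .
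\]
We have $a_+-a_-\le0.915\,\eta$ and $a_+^2+a_+a_-+a_-^2\le3+\eta^2/16$. Hence $a_+^3-a_-^3\le2.8\,\eta$.

\step{Step 2 (one element).} Let $\bar\tau(x)$ be the value of $\tau$ when each other unit $\ell$ gets the p-value
$\min\{1,\bar H(\hat V_\ell)+xs\}$, or $1$ if its weight exceeds the largest pooled weight. This function is nonincreasing
and does not depend on $e$, and $\bar\tau(a_+\zeta)\le\tau\le\bar\tau(a_-\zeta)$. Put
\[
h(x)=1/\max\{\bar\tau(x),\,2.8s\},\qquad \phi_e(x)=\one\{\bar H(V_e)+xs\le\bar\tau(x)\}.
\]
On $\{p^*\le\tau\}$ we have $\tau\ge4s/\sqrt2\ge2.8s$. So the conditional expectation of $\one\{p^*\le\tau\}/\tau$ given $e$
is at most $\E[\phi_e(a_-\zeta)h(a_+\zeta)]$.

The density of $a\zeta$ is at most $a^3$ times that of $\zeta$ if $a\ge1$, and at least $a^3$ times that of $\zeta$ if
$a\le1$. Put $a=a_-/a_+\le1$. Since $h$ is nondecreasing,
\begin{gather*}
\E[\phi_e(a_-\zeta)h(a_+\zeta)]\le a_+^3\,\E[\phi_e(a\zeta)h(\zeta)],\\
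\E[(1-\phi_e(a\zeta))h(\zeta)]\ge\E[(1-\phi_e(a\zeta))h(a\zeta)]\ge a^3\,\E[(1-\phi_e(\zeta))h(\zeta)].
\end{gather*}
Combining these,
\[
\E[\phi_e(a_-\zeta)h(a_+\zeta)]\le a_-^3\,\E[\phi_e(\zeta)h(\zeta)]+(a_+^3-a_-^3)\,\E h(\zeta)
\le\E\big[(\phi_e(\zeta)+2.8\,\pi_e/s)\,h(\zeta)\big].
\]

\step{Step 3 (summing).} We have $\sum_e\pi_e\phi_e(x)\le(\bar\tau(x)-xs)^+$ and $\sum_e\pi_e^2/s=s$. So the left side of
\eqref{eq:dc} is conditionally at most
\[
\E\big[\{(\bar\tau(\zeta)-\zeta s)^++2.8s\}\,h(\zeta)\big].
\]
This is at most $1$, because $\zeta\ge4$.

\step{Step 4 (risk).} Put $\varsigma^2=\E_Pw^2/n$. By Chebyshev's inequality, $\PP(\sum_iw_i<n/2)\le4\varsigma^2$. Off that
event,
\[
\sup_v|\hat H(v)-H(v)|\le\frac4n\sup_v\Big|\sum_iw_i\one\{V_i\le v\}-nH(v)\Big|,\qquad
\frac\zeta{\sqrt{n_{\rm eff}}}\le\frac{2\zeta}n\Big(\sum_iw_i^2\Big)^{1/2}.
\]
The first bound has $L^2$ norm at most $C\varsigma$, by symmetrisation and Doob's inequality. So does the second, since
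$\E\zeta^2=48$.

Let $M=\max_iw_i$. Given the calibration data, Cauchy--Schwarz gives $Q(w>M)^2\le\E_Pw^2\cdot P(w>M)$, and by
exchangeability $\E\,P(w>M)\le1/(n+1)$. So the fraction of test units with weight above $M$ has $L^2$ norm at most
$C(\varsigma+1/m)$. The loss is at most $1$, and at most the sum of these three quantities. This proves the risk bound.
\end{proof}

\end{document}
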